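# Surface Term of the Counting Function for a Sphere of Anisotropic Quartz

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the number of resonances of a freely vibrating quartz sphere below the frequency $f$ is $Af^3+Bf^2+o(f^2)$. No assumption on the ray dynamics is made. The coefficient $B$ is given in terms of the static surface impedance and is strictly positive. The same law holds for every body with a smooth algebraic boundary that satisfies one explicit algebraic condition, and with a negative coefficient if the boundary is clamped. This covers spheres of all trigonal and all anisotropic cubic crystals, and quartz ellipsoids and tori in every orientation.

## I. Introduction

The smooth part of the counting function is needed for the heat capacity of small solids and for the analysis of measured spectra. Søndergaard, Guhr, Oxborrow, Schaadt and Ellegaard [1] calculated its leading term for a quartz sphere. They left the surface term open and expected it to be positive. Here we determine this term, prove its positivity, and prove that the remainder in the unsmoothed counting function is of lower order.

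For flat surfaces, the corresponding correction to the heat capacity has a long history. It was found for isotropic solids in [2], computed for anisotropic plates in [3], and obtained for special faces of hexagonal and cubic crystals in [4]. Such calculations do not show that the counting function has a second term, because its fluctuations might be just as large.

The theory that controls the fluctuations is due to Duistermaat and Guillemin [5], Ivrii [6], and Safarov and Vassiliev [7]. It assumes that periodic rays are rare. For waves with mode conversion it also assumes that dead-end rays, which make infinitely many reflections in finite time, are rare. The two-term law for isotropic elasticity in [8] rests on both hypotheses. It also uses constant multiplicity of the wave speeds, which fails at the acoustic axes of quartz.

For the Laplacian, the rarity of periodic rays is known for strictly convex analytic domains [7]. Complex algebraic methods were developed for planar billiards by Glutsyuk [9] and Weinreich [10], and a recent preprint treats all smooth planar domains [11]. These results do not include mode conversion. To our knowledge, no unconditional two-term law has been available for a curved body of quartz.

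Our proof has two new steps. We show that almost no ray returns to its starting point, by continuing the rays to infinite complex slowness. We then bound the effect of dead-end rays by an operator inequality, so that we need not know whether they are rare.

Sect. II introduces the setting and Sect. III treats the rays. Sect. IV is devoted to the Green's function. The theorem is stated, proved and applied to quartz in Sect. V, and we conclude in Sect. VI. Two appendices contain the short-time analysis and the algebra for trigonal crystals.

## II. Elastodynamics

We state the eigenvalue problem and the condition on the shape in Sect. II A, and describe reflections in Sect. II B. Repeated Cartesian indices are summed.

### A. The elastic wave equation

Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth boundary and inward unit normal $n$. Let $c_{ijml}$ be the constant elasticity tensor divided by the mass density. It has the usual symmetries and is positive definite on strains. The elastic operator $H$ is defined by the quadratic form
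$$\int_\Omega \mathcal E(u)\,dx,\qquad \mathcal E(u)=c_{ijml}\,\partial_j\bar u_i\,\partial_l u_m ,$$
on the Sobolev space $H^1$ for a free boundary and on $H^1_0$ for a clamped one. We write $Hu_j=\omega_j^2u_j$ with real orthonormal $u_j$, and $N(\omega)=\#\{j:\omega_j\le\omega\}$.

The Christoffel matrix $\Gamma_{im}(k)=c_{ijml}k_jk_l$ has eigenvalues $\omega_\alpha(k)^2>0$, $\alpha=1,2,3$, for real $k\ne0$. We put
$$\Delta(k)=\det\Gamma(k),\qquad P(s)=\det(\Gamma(s)-1).$$
Thus $P$ is an even polynomial of degree six with leading part $\Delta$.

**Condition (H).** There is a real polynomial $Q$ with $Q=0$ and $\nabla Q\neq0$ on $\partial\Omega$, such that
$$\Delta(k)\ \text{ and }\ Q_\infty(\nabla\Delta(k))\ \text{ have no common factor.}$$
Here $Q_\infty$ is the homogeneous part of $Q$ of highest degree.

A repeated factor of $\Delta$ would divide $\nabla\Delta$. Hence (H) implies that $\Delta$ and $P$ have no repeated factors. We assume (H) in Sects. II B, III and IV C.

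### B. Slowness and mode conversion

The slowness surface is $\Sigma=\{s\in\mathbb R^3:P(s)=0\}$. Almost every point of it is simple, meaning that $\nabla P\ne0$. At such a point the group velocity is
$$v(s)=\frac{\nabla P}{s\cdot\nabla P},\qquad s\cdot v=1,\qquad v\cdot ds=0. \tag{1}$$
It equals $\nabla\omega_\alpha$ on the sheet $\omega_\alpha=1$ and is bounded.

Take $x\in\partial\Omega$ and a tangent vector $\xi$. The plane waves of unit frequency and tangential slowness $\xi$ correspond to the six roots $p$ of $P(\xi+pn)=0$. We call a root *outgoing* if $\operatorname{Im}p>0$, or if $p$ is real and $v\cdot n>0$. We call the pair $(x,\xi)$ *regular* if, for both $\xi$ and $-\xi$, the roots are simple and no nonzero superposition of outgoing waves satisfies the boundary condition. A simple real root has $v\cdot n\neq 0$.

**Lemma 1.** *The regular pairs form an open set. For each $x$, almost every $\xi$ is regular.*

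*Proof.* The discriminant of $P(\xi+pn)$ is a nonzero polynomial in $\xi$, so the roots are simple for almost every $\xi$. Fix such a tangential wave vector and let the frequency $\omega$ vary near $1$ in the complex plane. The roots and polarizations are holomorphic in $\omega$.

For $\operatorname{Im}\omega>0$ no root is real. Three roots lie in the upper half plane, as one sees by deforming to imaginary $\omega$. They continue the outgoing roots, since $dp/d\omega=1/(v\cdot n)$ at a real root. A superposition of these three waves satisfying the boundary condition would be a decaying eigenfunction, with nonreal eigenvalue $\omega^2$, of a self-adjoint problem on the half line.

The $3\times3$ determinant of their boundary data therefore has only isolated zeros in $\omega$. By homogeneity its zeros at $\omega=1$ form a null set in $\xi$. Openness follows by continuity. ∎

A *ray* moves in $\Omega$ with constant simple slowness $s$ and velocity $v(s)$. At the boundary it may continue with any real outgoing root that has the same $\xi$. It is *regular* if it meets the boundary finitely often, and only at regular pairs. Reversing a ray replaces $s$ by $-s$.

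## III. Rays

We need two geometrical facts. Two reflections in quick succession are rare (Sect. III A), and almost no ray returns to its starting point (Sect. III B).

### A. Short flights

Let $\mathcal G_\delta\subset\Omega\times S^2$ consist of the points $(x,k)$ with the following two properties. The three $\omega_\alpha(k)$ are distinct. Every ray leaving $x$ with one of the six slownesses $\pm k/\omega_\alpha(k)$ meets the boundary at most once during $0\le t\le3\delta$, and only at a regular pair. This set is open.

**Lemma 2.** *The complement of $\mathcal G_\delta$ has measure $o(\delta^2)$ as $\delta\to0$.*

*Proof.* Let $d\sigma$ be the area element of $\Sigma$. On each sheet, $d\sigma/|v|$ is $|s|^3$ times the solid angle, so we may use the measure $dx\,d\sigma/|v|$. Its flux through the boundary is
$$|v\cdot n|\,dS\,d\sigma/|v|=dS\,d\xi .$$
Any two boundary points satisfy $|(x'-x)\cdot n(x)|\le C|x'-x|^2$. A flight from a regular pair back to the boundary that lasts at most $3\delta$ therefore starts with $0<v\cdot n\le C\delta$. The pairs that admit such a flight have measure at most
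$$C\delta\int_{0<v\cdot n\le C\delta}\frac{dS\,d\sigma}{|v|}=o(\delta),$$
because the domain of integration decreases to the empty set.

Each pair has at most six real roots. The interior states that reach these pairs within time $3\delta$ thus have measure $o(\delta^2)$. The states whose first contact is tangential, or at a nonregular pair, form a null set by Sard's theorem and Lemma 1. ∎

### B. Returning rays

**Proposition 1.** *For almost every $(x,s)\in\Omega\times\Sigma$, no regular ray starting at $(x,s)$ returns to $x$.*

In a continuous family of rays returning to the same point, the travel time is constant. For convex analytic billiards one contradicts this by passing to the grazing limit [7]. With mode conversion, a grazing ray need not stay grazing. We pass instead to infinite complex slowness, which persists under every conversion. This limit plays the role of the isotropic directions in [9].

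*Proof.* **The travel time.** Consider a regular ray with starting point $x_0$, reflection points $x_1,\dots,x_r$ and slownesses $s_0,\dots,s_r$. By transversality, these are locally analytic functions of $(x_0,s_0)$. Countably many such local families contain all regular rays.

Suppose that the proposition fails. Then in one family the analytic return condition $x_0-x_r\parallel v(s_r)$ holds on a set of positive measure, and hence identically. We restrict the family to a small product neighbourhood of a returning ray and put
$$x_{r+1}=x_0,\qquad t_j=s_j\cdot(x_{j+1}-x_j),\qquad L=\sum_{j=0}^r t_j>0 .$$
By (1), $dt_j=s_j\cdot(dx_{j+1}-dx_j)$. The reflection law gives $(s_j-s_{j-1})\cdot dx_j=0$ for $1\le j\le r$. Hence $dL=(s_r-s_0)\cdot dx_0$, and $L$ depends on $x_0$ alone.

Each $x_{j+1}$ with $j<r$ is an isolated intersection of a line with $Q=0$. Each $s_{j+1}$ is an isolated intersection of a line with $P=0$. Thus all our functions lie in a finite extension $F$ of the field $\mathbb C(x_0,s_0)$. Fixing a generic value of $s_0$ in a polynomial equation for $L$, we see that
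$$L\neq0\ \text{ is algebraic over }\mathbb C(x_0). \tag{2}$$

**Infinite slowness.** The field $\mathbb C(s_0)$ is the function field of a component of the complex surface $P=0$. The order of vanishing along a curve at infinity of its normalized projective closure defines a non-Archimedean absolute value on this field. We extend it to polynomials in $x_0$ by taking the largest absolute value of a coefficient, then to their quotients, and then in any way to $F$.

For the rest of the proof, $|\cdot|$ denotes this absolute value, and its maximum over components for a vector. A bar denotes the residue class of a quantity with $|\cdot|\le1$. The absolute value is trivial on $\mathbb C(x_0)$, hence on elements algebraic over it. By (2), $|L|=1$.

Choose $\lambda\in F$ with $|\lambda|=|s_0|>1$, and put $w_j=\lambda^{-5}\nabla P(s_j)$. If $|s_j|=|\lambda|$, the residue of $s_j/\lambda$ defines a projective point $\zeta_j$ with $\Delta(\zeta_j)=0$. If $\zeta_j$ is nonconstant, that is, not defined over $\mathbb C$, it is a generic point of a component of $\Delta=0$. Since $\bar w_j$ is a nonzero multiple of $\nabla\Delta(\zeta_j)$, condition (H) then gives
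$$|w_j|=|Q_\infty(w_j)|=1. \tag{3}$$
The polynomial $s\cdot\nabla P-6P$ has degree at most four, so also
$$|s_j\cdot w_j|\le|\lambda|^{-1}<1. \tag{4}$$
Let $\ell_j$ be the line through $\bar x_j$ with direction $\bar w_j$. We prove by induction, for $0\le j\le r$:

$(\mathrm I_j)$ We have $|x_j|\le1$ and $|s_j|=|\lambda|$. The point $\zeta_j$ is nonconstant, and $(\zeta_j,\ell_j)$ has transcendence degree three over $\mathbb C$.

This holds for $j=0$, since the components of $\bar x_0$ are algebraically independent over $\mathbb C(\zeta_0)$. Assume it for some $j<r$.

**The flight.** Write $x_{j+1}=x_j+\tau w_j$. The polynomial $Q(x_j+\tau w_j)$ in $\tau$ has coefficients of absolute value at most one, and its leading coefficient is $Q_\infty(w_j)$. By (3), $|\tau|\le1$. With (4) we obtain
$$|x_{j+1}|\le1,\qquad |t_j|=|\tau\,s_j\cdot w_j|<1. \tag{5}$$
The points $\bar x_{j+1}$ and $\zeta_j$ determine $\ell_j$. They lie on a surface and on a curve, respectively. By $(\mathrm I_j)$, the point $\bar x_{j+1}$ must therefore have transcendence degree two, and $\zeta_j$ must be transcendental over $\mathbb C(\bar x_{j+1})$. The absolute value is then trivial on $\mathbb C(x_{j+1})$, since this field is algebraic over two coordinates with independent residues.

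**The reflection.** Write $s_{j+1}=s_j+\lambda p\,g$ with $g=\nabla Q(x_{j+1})$. As $g$ is a real nonzero vector, $\Delta(g)$ is a nonzero element of $\mathbb C(x_{j+1})$. So $|\Delta(g)|=1$. This is the leading coefficient of $\lambda^{-6}P(s_j+\lambda pg)$ in $p$, and hence $|p|\le1$.

The projective point $[\bar g]$ is defined over $\mathbb C(\bar x_{j+1})$, so it differs from $\zeta_j$. It follows that $|s_{j+1}|=|\lambda|$. Moreover $\zeta_{j+1}\neq[\bar g]$, because $\Delta(\bar g)\ne0$. The line joining $[\bar g]$ to $\zeta_{j+1}$ meets $\Delta=0$ in finitely many points, and $\zeta_j$ is one of them. Therefore $\zeta_{j+1}$ is transcendental over $\mathbb C(\bar x_{j+1})$ as well.

Now (3) holds for $j+1$, so $\bar x_{j+1}$ is one of finitely many intersections of $\ell_{j+1}$ with $Q=0$. Thus $(\zeta_{j+1},\ell_{j+1})$ has the same transcendence degree as $(\zeta_{j+1},\bar x_{j+1})$, namely three. This proves $(\mathrm I_{j+1})$.

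**Conclusion.** On the last flight, $x_0-x_r=\tau w_r$ with $|w_r|=1$, so (5) holds for $j=r$ too. Hence $|L|\le\max_j|t_j|<1$. This contradicts $|L|=1$. ∎

## IV. The Green's function

The static Green's function of a half space yields the surface coefficient (Sect. IV A). We then study the trace of the time-dependent Green's function at short times (Sect. IV B) and at long times (Sect. IV C).

### A. The half space

Fix $n$. For $\xi\perp n$, let $H_\xi=\Gamma(\xi-in\,\partial_y)$ act on the half line $y>0$ with the given boundary condition. Let $H^0_\xi$ be the same operator on the whole line. By Korn's inequality both are bounded below by a positive multiple of $|\xi|^2$. Put
$$\kappa(\tau,\xi)=\int_0^\infty\operatorname{tr}\big[e^{-\tau H_\xi}-e^{-\tau H^0_\xi}\big](y,y)\,dy .$$
The heat expansion for elliptic boundary problems [12] states that
$$\operatorname{Tr}e^{-\tau H}=\frac{3\sqrt\pi}{4}\,a\,\tau^{-3/2}+\int_{\partial\Omega}dS\int\frac{d\xi}{(2\pi)^2}\,\kappa(\tau,\xi)+O(\tau^{-1/2}), \tag{6}$$
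where
$$a=\frac{|\Omega|}{3(2\pi)^3}\int_{S^2}\operatorname{tr}\Gamma(k)^{-3/2}\,dk \tag{7}$$
is the volume coefficient of [1].

Write $\xi=|\xi|e$, where the unit vector $e\perp n$ has polar angle $\vartheta$. Scaling gives $\kappa(\tau,\xi)=\kappa(\tau|\xi|^2,e)$. The radial integral in (6) thus becomes an integral over time. It turns the heat kernels into the static Green's functions $G=H_e^{-1}$ and $G^0=(H_e^0)^{-1}$. The second term of (6) is therefore $b/\tau$, with
$$b=\int_{\partial\Omega}\beta(n)\,dS,\qquad \beta(n)=\frac1{8\pi^2}\int_0^{2\pi}d\vartheta\int_0^\infty\operatorname{tr}[G-G^0](y,y)\,dy . \tag{8}$$

We evaluate this in the Stroh formalism [13]. The decaying static solution with boundary value $w$ is $\Phi(y)w$, where $\Phi(y)=e^{iEy}$. Here $E$ is the $3\times3$ matrix with spectrum in the upper half plane that solves
$$\Gamma(n)E^2+(S+S^T)E+\Gamma(e)=0,\qquad S_{im}=c_{ijml}n_je_l .$$
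This solution has energy $w^*Zw$ and squared norm $w^*Ww$, where $W=\int_0^\infty\Phi^*\Phi\,dy$. Integration by parts gives
$$Z=-i\,(\Gamma(n)E+S),\qquad i\,(E^*W-WE)=1. \tag{9}$$
Both $Z$, the surface impedance, and $W$ are Hermitian and positive definite.

The free form domain is the sum of the clamped form domain and the space of static solutions, and this sum is orthogonal with respect to the energy. Hence
$$G_{\rm free}-G_{\rm cl}=\Phi(y)Z^{-1}\Phi(y')^* .$$
On $y<0$ the decaying solution is $\overline{\Phi(-y)}\,w$, with energy $w^*\bar Zw$. The bar now means complex conjugation. The same decomposition on the whole line gives, for $y,y'>0$,
$$G^0-G_{\rm cl}=\Phi(y)(Z+\bar Z)^{-1}\Phi(y')^* .$$
Inserting these in (8), we obtain
$$\beta_{\rm free}(n)=\frac1{8\pi^2}\int_0^{2\pi}\operatorname{tr}\Big[\big(Z^{-1}-(Z+\bar Z)^{-1}\big)W\Big]\,d\vartheta, \tag{10}$$
$$\beta_{\rm cl}(n)=-\frac1{8\pi^2}\int_0^{2\pi}\operatorname{tr}\big[(Z+\bar Z)^{-1}W\big]\,d\vartheta . \tag{11}$$
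Since $Z+\bar Z>Z>0$, we have $\beta_{\rm cl}<0<\beta_{\rm free}$ for every material and every normal.

### B. Short times

Fix an even, strictly positive Schwartz function $\psi$ of integral one, whose Fourier transform is supported in $(-1,1)$.

**Proposition 2.** *For every smooth body and every material, and each sufficiently small fixed $\delta>0$,*
$$\delta\sum_j\psi\big(\delta(\omega-\omega_j)\big)=3a\omega^2+2b\omega+O(\omega^{1/2}). \tag{12}$$

Results of this type go back to Ivrii [6]. In App. A we give a proof that makes no reference to multiplicities or grazing rays.

In particular, $N(\omega+1)-N(\omega)=O(\omega^2)$. For $\omega\ge1$, let $\mu_\omega$ be the measure with mass $\omega^{-2}$ at each point $\nu=\omega_j-\omega$. Then
$$\mu_\omega([\nu,\nu+1])\le C(1+|\nu|/\omega)^2. \tag{13}$$
Every sequence $\omega\to\infty$ thus has a subsequence along which $\mu_\omega$ converges, vaguely and on Schwartz functions. The limit has uniformly bounded mass on unit intervals.

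### C. Long times

We shall cut off unwanted rays at the times $\delta,2\delta,\dots$. The following inequality, a relative of the quantum union bound [14], shows that the error is linear in the discarded mass.

**Lemma 3.** *Let $U$ be unitary, $Uu=zu$, $\|u\|=1$ and $0\le X\le1$. Then*
$$\big|z^M-\langle u,(UX)^Mu\rangle\big|\le2M\,\langle u,(1-X)u\rangle .$$

*Proof.* We may take $z=1$. Put $\phi_i=(UX)^iu$, $m=\langle u,(1-X)u\rangle$ and $\epsilon=|1-\langle u,\phi_M\rangle|$. We have $1-\langle u,\phi_M\rangle=\sum_{i<M}\langle u,(1-X)\phi_i\rangle$. The Cauchy–Schwarz inequality and $1-X\le1-X^2$ give
$$\epsilon^2\le Mm\sum_{i<M}\big(\|\phi_i\|^2-\|\phi_{i+1}\|^2\big)=Mm\,(1-\|\phi_M\|^2).$$
Since $1-\epsilon\le\|\phi_M\|\le1$, the right side is at most $2Mm\epsilon$. ∎

Let $U(t)=e^{-it\sqrt H}$. We use two standard facts.

(a) Let $w$ be a distribution with support in a fixed compact subset of $\Omega$. For small $|t|$, the wave $U(t)w$ agrees with the whole-space solution modulo functions smooth up to the boundary. This follows from finite propagation speed, since $\sqrt H$ is, modulo a smoothing operator, a superposition of $\cos t\sqrt H$ over arbitrarily short times.

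(b) At simple slownesses, singularities of a solution travel along rays. At a regular pair, the outgoing rays are free of singularities if all incoming rays are. The first statement is Hörmander's theorem, applied to the scalar equation $\det(\Gamma(-i\nabla)+\partial_t^2)u=0$. The second is Taylor's reflection theorem [15]. Its hypotheses are a noncharacteristic boundary, simple real roots, and a boundary condition that determines the outgoing waves. They hold by the definition of a regular pair.

**Proposition 3.** *As $\omega\to\infty$, the measures $\mu_\omega$ converge to $3a\,d\nu$.*

*Proof.* Let $\mu$ be a subsequential limit. Fix $T>0$ and a small $\delta$.

**The cutoff.** By Lemma 2 there is a compact set $K\subset\mathcal G_\delta$, symmetric under $k\to-k$, whose interior has a complement of measure $o(\delta^2)$. Call a ray *admissible* if it starts in $K$, lasts at most $T+2\delta$, and never stays outside $K$ longer than $3\delta$. Here a state $(x,s)$ is identified with $(x,s/|s|)$.

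An admissible ray meets only regular pairs, and it visits $K$ between any two reflections. Since $K$ has positive distance from the boundary, the number of reflections is bounded, and return times are bounded away from zero. Limits of admissible rays are admissible. Hence the set $K_0$ of those $(x,k)\in K$ from which an admissible ray with direction $\pm k$ returns to $x$ is closed. By Proposition 1 it is null.

We can therefore choose a smooth function $0\le\chi<1$ with a smooth square root, supported in the interior of $K$ and away from $K_0$, such that
$$\eta_\delta=\frac1{(2\pi)^3}\int_{\Omega\times S^2}(1-\chi)\operatorname{tr}\Gamma(k)^{-3/2}\,dx\,dk=o(\delta^2). \tag{14}$$
Quantize $\sqrt\chi$ as an operator $Y$ of order zero whose kernel has compact support in $\Omega\times\Omega$. By removing sufficiently many low frequencies we arrange that $\|Y\|\le1$. Then $X=Y^*Y$ has principal symbol $\chi$ and satisfies $0\le X\le1$.

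**The cut-off trace.** For $1\le M\le T/\delta$, the distribution
$$\operatorname{Tr}\big[XU(\tau)\,(XU(\delta))^{M-1}\big] \tag{15}$$
is smooth on $0<\tau<3\delta$. To see this, restrict $\tau$ to a compact subinterval. By (a) and (b), a singularity of the output of the operator in (15) is joined to a singularity of the input by a reversed admissible ray that starts in the support of $\chi$. Such a ray does not return. By compactness, the distance between its endpoints has a positive lower bound.

Thus, after multiplication on both sides by cutoffs supported in a sufficiently small ball, the operator maps all distributions to smooth functions of $(\tau,x)$. By the closed graph theorem its kernel is smooth near the diagonal. This proves the claim.

**The discarded mass.** Take $M=1$. By (a), $\operatorname{Tr}XU(\tau)$ has the same singularity at $\tau=0$ as in the whole space. Neither trace has another singularity in $|\tau|<3\delta$; negative $\tau$ follow by complex conjugation. Therefore
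$$\sum_j\psi\big(\delta(\omega-\omega_j)\big)\langle u_j,Xu_j\rangle=\sum_\alpha\int_{\Omega\times\mathbb R^3}\frac{dx\,dk}{(2\pi)^3}\,\chi\,\psi\big(\delta(\omega-\omega_\alpha(k))\big)+o(\omega^2).$$
We integrate in polar coordinates and subtract from (12). This gives
$$\sum_j\psi\big(\delta(\omega-\omega_j)\big)\langle u_j,(1-X)u_j\rangle=\frac{\eta_\delta}{\delta}\,\omega^2+o(\omega^2). \tag{16}$$

**Removing the cutoff.** For $\delta\le t\le T$, put $M=\lfloor t/\delta\rfloor$. The sum
$$\sum_j\psi\big(\delta(\omega-\omega_j)\big)\,e^{-i(t-M\delta)\omega_j}\,\big\langle u_j,(U(\delta)X)^Mu_j\big\rangle$$
is, up to a phase, the Fourier transform of (15) multiplied by a test function supported in $(0,3\delta)$. It decreases rapidly as $\omega\to\infty$. Apply Lemma 3 to each term, use (16), divide by $\omega^2$ and pass to the limit. We obtain
$$\Big|\int\psi(\delta\nu)\,e^{-it\nu}\,d\mu(\nu)\Big|\le\frac{2M\eta_\delta}{\delta}\le\frac{2T\eta_\delta}{\delta^2},\qquad \delta\le t\le T .$$
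By (14) the right side tends to zero with $\delta$. Meanwhile $\psi(\delta\nu)\mu$ tends to $\psi(0)\mu$ as a tempered distribution.

Since $T$ is arbitrary and $\mu$ is real, the Fourier transform of $\mu$ is supported at the origin. So $\mu$ has a polynomial density. Its mass on unit intervals is bounded, so the density is constant. By (12) the constant is $3a$. ∎

## V. Weyl contribution

We assemble the counting function in Sect. V A, specialize to quartz in Sect. V B, and compare with earlier results in Sect. V C.

### A. Two terms of the counting function

**Theorem.** *If (H) holds, then for a free or a clamped boundary*
$$N(\omega)=a\,\omega^3+\omega^2\int_{\partial\Omega}\beta(n)\,dS+o(\omega^2),$$
*with $a$ given by (7) and $\beta$ by (10) or (11). The surface term is strictly positive for a free boundary and strictly negative for a clamped one.*

*Proof.* Fix a small $\delta$ and put $\psi_\delta(\nu)=\delta\psi(\delta\nu)$. Integrating (12) gives
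$$(N*\psi_\delta)(\omega)=a\omega^3+b\omega^2+O(\omega^{3/2}).$$
By Proposition 3, $\omega^{-2}[N(\omega)-N(\omega-\nu)]\to3a\nu$ for each $\nu$. The bound (13) permits dominated convergence, so
$$\frac{N(\omega)-(N*\psi_\delta)(\omega)}{\omega^2}=\int\frac{N(\omega)-N(\omega-\nu)}{\omega^2}\,\psi_\delta(\nu)\,d\nu\ \longrightarrow\ 3a\int\nu\,\psi_\delta(\nu)\,d\nu=0 .$$
The signs were established in Sect. IV A. ∎

### B. Prediction for quartz

Let $\mathcal C$ be the complex projective curve $\Delta=0$. It contains no line, since every complex line has a real point. If $\Delta$ has no repeated factor, the map $k\mapsto\nabla\Delta(k)$ sends each component of $\mathcal C$ to its dual curve. Condition (H) then says that $Q_\infty$ does not vanish identically on any of these dual curves.

For a sphere, $Q_\infty=x\cdot x$ defines a self-dual conic. By biduality, (H) holds exactly when $\Delta$ has no repeated factor and is not divisible by $k\cdot k$. In App. B we verify this for every trigonal tensor with $C_{14}\ne0$. This includes every anisotropic cubic crystal, which has that form when referred to a body diagonal.

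For a free sphere of diameter $D$ made of any such crystal, and with $f=\omega/2\pi$, we have therefore proved
$$N=Af^3+Bf^2+o(f^2),\qquad B=\pi^2D^2\Big\langle\operatorname{tr}\big[(Z^{-1}-(Z+\bar Z)^{-1})W\big]\Big\rangle>0 . \tag{17}$$
Here $A=(2\pi)^3a$ is the coefficient of [1], and the brackets denote the uniform average over orthonormal pairs $(n,e)$.

For the quartz constants of [1], App. B shows moreover that $\mathcal C$ is irreducible. Its dual is then irreducible of degree at least three. So (H) holds whenever $Q_\infty$ is a product of linear and quadratic forms. This covers quartz ellipsoids, tori, and ellipsoids with ellipsoidal cavities, in every orientation.

For any other shape bounded by a nonsingular part of an algebraic surface, (H) holds for all but finitely many orientations of the quartz. Indeed, $Q_\infty$ has finitely many irreducible factors, and only finitely many rotations preserve $\mathcal C$. Otherwise $\Delta$ would be axially symmetric. It would then be a binary cubic in two quadratic forms, and hence reducible.

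### C. Comparison with the isotropic case and with experiment

Formula (10) makes sense for all materials, so we can test it on an isotropic one with sound speeds $c_L$ and $c_T$. Put $\gamma=(c_L^2-c_T^2)/(c_L^2+c_T^2)$ and use the basis $e\times n$, $w_+$, $w_-$, where $w_\pm=(e\pm in)/\sqrt2$. The static solutions are $e^{-y}$ times $e\times n$, $w_+$ and $w_--2\gamma yw_+$. Hence $Z=c_T^2\operatorname{diag}(1,2,2\gamma)$, and $W$ has diagonal $(\tfrac12,\tfrac12,\tfrac12+\gamma^2)$. Complex conjugation exchanges $w_+$ and $w_-$. We find
$$\beta_{\rm free}=\frac1{16\pi c_T^2}\Big(\frac1\gamma+\frac{4\gamma}{1+\gamma}\Big)=\frac{3c_L^4-3c_L^2c_T^2+2c_T^4}{16\pi\,c_L^2c_T^2\,(c_L^2-c_T^2)},$$
which is the coefficient of [2].

The experiment in [1] found about 52000 resonances in a band where the volume term accounts for about 43000. The sign of this excess agrees with (17). We have not evaluated the average in (17) numerically, and we make no claim about how much of the excess it explains.

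## VI. Summary and conclusion

The counting function of the quartz sphere has a positive surface term, given by (17), and its fluctuations are of lower order than this term. The proof covers acoustic axes, nonconvex slowness sheets, mode conversion and surface waves. The dynamical hypotheses of the general theory are replaced by a test for a common factor of two polynomials.

Our argument gives no rate for the remainder $o(f^2)$. It does not cover nonalgebraic shapes, or the combinations of shape and material for which (H) fails, such as the isotropic sphere. As in [1], the model is purely elastic and omits the piezoelectric coupling.

## Appendix A: Short times and dilations

We prove Proposition 2. The level density is first expressed by boundary values. These are then controlled by dilations about each boundary point.

### 1. Reduction to the boundary

For a real eigenfunction $u$ with stress $\sigma_{ij}=c_{ijml}\partial_lu_m$, direct differentiation gives
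$$\partial_j\big[2\sigma_{ij}\,(x\cdot\nabla) u_i-x_j(\mathcal E(u)-\omega^2|u|^2)\big]=3\omega^2|u|^2-\mathcal E(u).$$
Integration yields Rellich's identity
$$2\omega_j^2=\int_{\partial\Omega}(x\cdot n)\,q(u_j)\,dS,\qquad q(u)=\pm\big(\mathcal E(u)-\bar u\cdot Hu\big), \tag{A1}$$
with the upper sign for a free boundary and the lower sign for a clamped one.

Fix $x\in\partial\Omega$ and take coordinates $(y',y_3)$ centred at $x$, with third axis $n$. In a ball of small radius $r$, the body coincides with $\{y_3>\varphi(y')\}$. By cutting off the local graph, we can take $\varphi$ compactly supported, with
$$\varphi(0)=0,\qquad\nabla\varphi(0)=0,\qquad|\nabla\varphi|+|y'||\nabla^2\varphi|\le Cr .$$
The radius $r$ and all bounds below are independent of $x$.

For $0\le h\le1$, consider the magnified body $\{y_3>\varphi(hy')/h\}$, which is a half space for $h=0$. Flatten it by a shear in $y_3$, and let $H_h$ be the resulting elastic operator on the half space. The coefficients of its form are polynomials in $\nabla\varphi(hy')$. For small $r$, Korn's inequality on the half space shows that this form is comparable to $\|\nabla u\|^2$, and that
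$$2H_h-h\,\partial_hH_h\ge H_h \tag{A2}$$
in the sense of forms.

Define a measure $m_h$ by letting $\int g\,dm_h$ be the expression $q$ applied to the kernel of $g(\sqrt{H_h})$ at the origin. For the bounded body, the analogous quantity is $\sum_jg(\omega_j)\,q(u_j)(x)$.

### 2. Smoothness of the local density

Let $D_\theta u(y)=e^{3\theta/2}u(e^\theta y)$ and $R=(H_h+1)^{-1}$. Then
$$R_\theta=D_\theta^*RD_\theta=\big(e^{2\theta}H_{he^{-\theta}}+1\big)^{-1}.$$
This is smooth in $\theta$ in operator norm, uniformly in $h$, because all functions $(y'\cdot\nabla)^l\nabla\varphi$ are bounded. By (A2), its derivative at $\theta=0$ is at most $-R(1-R)$.

We use the following case of the theorem of Jensen, Mourre and Perry [16]. Let $R$ be bounded and self-adjoint, and let $D_\theta=e^{i\theta\Lambda}$ be a unitary group. Suppose that $D_\theta^*RD_\theta$ is $C^\infty$ in norm, and that its derivative at zero is bounded above by a negative constant on the spectral subspace of an open interval. Then for each $l$ there is an $l'$ such that the spectral measure of every $w$ in the domain of $\Lambda^{l'}$ has a $C^l$ density on that interval. On compact subintervals its $C^l$ norm is at most $C\|(1+|\Lambda|)^{l'}w\|^2$.

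In our case the constant is uniform in $h$ and $x$. This follows by applying the theorem to the orthogonal sum over any sequence of parameter values.

By elliptic regularity, the values of $R^2u$ and of its first derivatives at the origin are bounded functionals of $u\in L^2$. Let $w$ represent one of them. Since $R^2D_\theta=D_\theta R_\theta^2$, and $R_\theta^2$ is smooth in $\theta$ as a map from $L^2$ to the Sobolev space of order four, all norms $\|\Lambda^{l'}w\|$ are uniformly bounded.

By polarization, $m_h$ is a combination of the spectral measures of such vectors, multiplied by polynomials in $\omega^2$. Thus $m_h$ has a smooth density on $\omega>0$. On compact intervals all its derivatives are bounded uniformly in $h$. Scaling gives
$$m_{\lambda h}(\lambda\omega)=\lambda^4m_h(\omega). \tag{A3}$$

### 3. Expansion

The $h$-derivatives of the coefficients of $H_h$ grow at most polynomially in $y'$. Commuting powers of $(1+|y|^2)^{1/2}$ through the boundary problem shows that its solution operator is bounded on polynomially weighted Sobolev spaces. For bounded spectral parameter $z$, the bound is a power of $|\operatorname{Im}z|^{-1}$. We may therefore differentiate the resolvent in $h$ within the Helffer–Sjöstrand formula. For some fixed $l$ and all $g\in C_c^\infty(\tfrac12,2)$, this gives
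$$\Big|\partial_h^i\int g\,dm_h\Big|\le C\|g\|_{C^l},\qquad i\le2 .$$
By Taylor's formula, $m_h=m^{(0)}+h\,m^{(1)}+O(h^2)$ locally in a Sobolev norm of fixed negative order. By (A3), $m^{(0)}$ and $m^{(1)}$ are multiples of $\omega^4$ and $\omega^3$. The remainder is thus bounded in every positive Sobolev norm. By interpolation it is $O(h^{3/2})$ at $\omega=1$. Using (A3) again,
$$m_1(\omega)=\omega^4m_{1/\omega}(1)=c_0(x)\,\omega^4+c_1(x)\,\omega^3+O(\omega^{5/2}).$$
For $\omega\ge1$ we define
$$d(\omega)=\frac1{2\omega^2}\int_{\partial\Omega}(x\cdot n)\,m_1(\omega)\,dS=3a'\omega^2+2b'\omega+O(\omega^{1/2}), \tag{A4}$$
with constants $a'$ and $b'$ still to be identified.

By finite propagation speed there is a $t_0>0$ such that the kernels of $\cos t\sqrt H$ and $\cos t\sqrt{H_1}$ agree near the boundary point for $|t|<t_0$. Consider the distribution
$$\sum_j\cos t\omega_j-\int_1^\infty d(\omega)\cos t\omega\,d\omega . \tag{A5}$$
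By (A1), its second derivative on $|t|<t_0$ is the cosine transform of a finite measure on $[0,1]$. So (A5) is smooth there. Testing it against the Fourier transform of $\psi(\delta(\omega-\cdot))$ with $\delta<t_0$ gives (12), with $a',b'$ in place of $a,b$.

Testing (A5) against $(4\pi\tau)^{-1/2}e^{-t^2/4\tau}$ instead gives
$$\operatorname{Tr}e^{-\tau H}=\frac{3\sqrt\pi}{4}\,a'\tau^{-3/2}+b'\tau^{-1}+O(\tau^{-3/4}).$$
Comparison with (6) and (8) shows that $a'=a$ and $b'=b$. ∎

## Appendix B: Trigonal crystals

Take the threefold axis along $k_3$ and a twofold axis along $k_1$. In Voigt notation, with $C_{66}=(C_{11}-C_{12})/2$ and the mass density set to one,
$$\begin{aligned}
\Gamma_{11}&=C_{11}k_1^2+C_{66}k_2^2+C_{44}k_3^2+2C_{14}k_2k_3, &\Gamma_{12}&=(C_{11}-C_{66})k_1k_2+2C_{14}k_1k_3,\\
\Gamma_{22}&=C_{66}k_1^2+C_{11}k_2^2+C_{44}k_3^2-2C_{14}k_2k_3, &\Gamma_{13}&=(C_{13}+C_{44})k_1k_3+2C_{14}k_1k_2,\\
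\Gamma_{33}&=C_{44}(k_1^2+k_2^2)+C_{33}k_3^2, &\Gamma_{23}&=(C_{13}+C_{44})k_2k_3+C_{14}(k_1^2-k_2^2).
\end{aligned}$$
Positivity of the tensor gives $C_{11}+C_{12}>0$. For $C_{14}\neq0$ we therefore have
$$\Delta(1,i,0)=-8\,(C_{11}+C_{12})\,C_{14}^2\ne0. \tag{B1}$$
In particular, $k\cdot k$ does not divide $\Delta$.

A complex form of odd degree in three variables has a nontrivial real zero, by the Borsuk–Ulam theorem. All factors of $\Delta$ thus have even degree. If $\Delta$ is reducible, it has one or three quadratic factors, counted with multiplicity. Complex conjugation permutes them, so one can be taken real, and it is then definite.

If the threefold rotation preserved this factor, it would be a combination of $k_1^2+k_2^2$ and $k_3^2$, contradicting (B1). Hence $\Delta$ is either irreducible, or the product of three distinct quadratic forms that the rotation permutes cyclically. In both cases it has no repeated factor. This proves (H) for the sphere.

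We finally exclude the second case for quartz. The symmetry $k_1\to-k_1$ of $\Delta$ conjugates the rotation to its inverse, so it would exchange two of the three factors. Then $\Delta(0,1,z)$ would have a repeated root. The constants of [1], in units of $10^{11}\,\mathrm{N/m^2}$, are
$$(C_{11},C_{12},C_{13},C_{14},C_{33},C_{44})=(0.868,\ 0.0704,\ 0.1191,\ -0.1804,\ 1.0575,\ 0.5820).$$
With coefficients rounded to three decimals, they give
$$\Delta(0,1,z)=\Gamma_{11}(\Gamma_{22}\Gamma_{33}-\Gamma_{23}^2)\propto(z^2-0.620z+0.685)(z^4+0.620z^3+1.243z^2-0.070z+0.768).$$
There are no real roots, so a repeated root could arise in only two ways.

First, the quartic could be the square of a real quadratic with positive constant term. Its coefficients of $z^3$ and $z$ would then have the same sign, which they do not.

Second, the quadratic could divide the quartic. Matching the coefficients of $z^3$ and $z^0$ would give the quotient $z^2+1.24z+1.12$. The coefficient of $z$ would then be about $+0.15$ instead of $-0.07$.

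Both discrepancies far exceed the rounding error. Hence $\Delta$ is irreducible for quartz.
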